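\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\UT}{\operatorname{UT}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}

\title{Automorphism groups of subshifts with non-abelian nilpotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated contracting self-similar group always embeds in the automorphism group of a one-dimensional subshift of polynomial complexity. The same follows for all finitely generated virtually nilpotent groups; for the discrete Heisenberg group this answers a question of Cyr, Franks, Kra and Petite. By shearing the construction, we embed the Heisenberg group in the automorphism group of a \emph{minimal} subshift of polynomial complexity. Thus ``virtually nilpotent'' cannot be improved to ``virtually abelian'' in a theorem of Cyr and Kra.
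\end{abstract}

\section{Introduction}

A \emph{subshift} over a finite alphabet $\A$ is a non-empty closed subset $\Sigma\subset\A^\Z$ that is invariant under the shift. It is \emph{minimal} if it contains no smaller subshift. Its \emph{automorphism group} $\Aut(\Sigma)$ consists of the homeomorphisms of $\Sigma$ that commute with the shift, or equivalently of the bijections of $\Sigma$ given by a local rule. The \emph{complexity} $\rho_\Sigma(\ell)$ is the number of words of length $\ell$ that occur in $\Sigma$. We call it \emph{polynomial} if it is bounded by a polynomial in $\ell$; in that case $\Sigma$ has zero entropy.

Our subject is the nilpotent subgroups of $\Aut(\Sigma)$, and first of all the \emph{discrete Heisenberg group}
\[H=\langle a,b \mid [a,[a,b]]=[b,[a,b]]=1\rangle.\]
The centre of $H$ is distorted, since $[a,b]^{\ell^2}=[a^\ell,b^\ell]$. In any embedding of $H$, the commutator $[a,b]$ must therefore be an automorphism of infinite order that spreads information at zero speed.

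We reach $H$ through the class of \emph{contracting self-similar groups}, whose definition is recalled in Section \ref{S: groups}. This class contains the first Grigorchuk group and the Basilica group, and also the groups $\UT_d(\Z)$ of unitriangular integer matrices.

\begin{thm}\label{T: main}
Let $G$ be a finitely generated contracting self-similar group. Then $G$ embeds in $\Aut(\Sigma)$ for some subshift $\Sigma$ of polynomial complexity.
\end{thm}

\begin{cor}\label{C: nilpotent}
Every finitely generated virtually nilpotent group, and in particular the Heisenberg group, embeds in the automorphism group of a subshift of polynomial complexity.
\end{cor}

The problem of embedding $H$ goes back to Kim and Roush \cite{KR}, who considered the full shift. Cyr, Franks, Kra and Petite \cite[Question 5.1]{CFKP} asked whether $H$ embeds in the automorphism group of any one-dimensional subshift at all, and whether such a group can contain a distorted element of infinite order. They also showed that distortion in nilpotent groups obstructs embeddings when the complexity is very low. Callard and Salo \cite{CS} answered the second question by finding a distorted automorphism of the full shift, and they record the first as open \cite[Section 1.1]{CS}. Corollary \ref{C: nilpotent} answers the first question. The distortion in \cite{CS} is so strong that the group constructed there cannot act faithfully on a subshift of polynomial complexity.

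Minimal subshifts are much more constrained. Cyr and Kra \cite[Theorem 1.2]{CK} proved that if $\Sigma$ is minimal and has polynomial complexity, then every finitely generated torsion-free subgroup of $\Aut(\Sigma)$ is virtually nilpotent. As pointed out in \cite[Section 1.1]{CS}, one could conclude ``virtually abelian'' if distortion could be excluded in this setting. It cannot.

\begin{thm}\label{T: minimal}
The Heisenberg group embeds in the automorphism group of a minimal subshift of polynomial complexity.
\end{thm}

We do not decide whether $H$ embeds in the automorphism group of a full shift, nor whether Theorem \ref{T: minimal} holds for nilpotent groups of higher class.\\

Our construction shares its self-similar setting and its outline with Matte Bon's embedding of the Grigorchuk groups in topological full groups \cite{MB}. There a self-similar labelled line serves as a model, and the subshift consists of the sequences that have the same finite patterns as the model. The generators act by local rules, the relations and the faithfulness of the action are inherited from the model, and the recursion that builds the model bounds the complexity. Salo \cite{Salo} observed that this can be adapted to place the Grigorchuk group in the automorphism group of a subshift. The model in \cite{MB} is a Schreier graph, which happens to be a line. No such graph is at hand for $H$, so we manufacture a linear model, called a \emph{tape}. A tape stores the first few letters of a point of the boundary of the tree in each of its cells, and it simulates, slowly and on a larger scale, another tape that stores the remaining letters.

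Hierarchies of machines simulating one another are due to G\'acs \cite{Gacs}; see also Durand, Romashchenko and Shen \cite{DRS}. Hochman \cite{Hochman} used such a hierarchy to slow down a single automorphism of a subshift. We also borrow Bennett's device \cite{Bennett} of erasing scratch work by undoing it. The additional difficulty here is that time is a group with relations. The state of an unfinished computation must depend only on the group element that has been applied, and not on the word that represents it. We achieve this by running several copies of the computation at once. Contraction allows us to prescribe the progress of each copy consistently, with a number of copies that does not depend on the length of the computation.\\

Section \ref{S: groups} collects what we need about contracting groups. Section \ref{S: construction} constructs the tapes and proves Theorem \ref{T: main} and Corollary \ref{C: nilpotent}. In Section \ref{S: minimal} we shear a tape by a second group of automorphisms and deduce Theorem \ref{T: minimal}. Two auxiliary statements of a standard nature are proved in the Appendix.

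\section{Contracting groups}\label{S: groups}

\subsection{Sections}

A general reference is \cite{Nek}. Let $\X$ be a finite alphabet, let $\X^*$ be the rooted tree of finite words, and let $\Omega$ be its boundary, the set of right-infinite words. Every automorphism $g$ of the tree has a \emph{section} $g|_u$ at each vertex $u$, defined by $g(uw)=g(u)\,g|_u(w)$. Sections satisfy
\[(gh)|_u=g|_{h(u)}\,h|_u.\]
A group $G$ of automorphisms of $\X^*$ is \emph{self-similar} if it contains the sections of its elements. It is \emph{contracting} if moreover there is a finite set $\mathcal N\subset G$ such that, for every $g\in G$, we have $g|_u\in\mathcal N$ for all sufficiently long words $u$.

Let $G$ be finitely generated and contracting. Fix a finite symmetric generating set $S$ that contains $\mathcal N$ and the identity $1$, and write $|g|$ for the word length. The next lemma is our only use of contraction. Its point is that the set $S$ does not depend on $T$.

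\begin{lemma}\label{L: stages}
For every $T\geq 1$ there exist $n\geq1$ and a function $t:\X^n\times G\to\{0,\ldots,T\}$ with the following properties. Let $u\in\X^n$, $s\in S$ and $h'\in G$, and put $h=h'\,s|_u$. Then
\begin{itemize}
\item[(i)] $t(u,1)=T$;
\item[(ii)] $|t(s(u),h')-t(u,h)|\leq 1$;
\item[(iii)] if $t(s(u),h')>0$, then $h\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $n$ such that $g|_u\in S$ whenever $|g|\leq T$ and $u\in\X^n$. Let $t(u,h)$ be the largest value of $T-|g|$ over all $g$ with $|g|\leq T$ and $g|_u=h$, and let $t(u,h)=0$ if there is no such $g$. Part (i) is clear.

Suppose that $t(s(u),h')=T-|g|>0$, where $g|_{s(u)}=h'$. Then $|gs|\leq |g|+1\leq T$ and $(gs)|_u=h$. This gives (iii), together with the inequality $t(u,h)\geq t(s(u),h')-1$. That inequality is trivial when $t(s(u),h')=0$. Since $h'=h\,s^{-1}|_{s(u)}$, we may exchange the roles of $u$ and $s(u)$, and (ii) follows.
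\end{proof}

\subsection{Nilpotent examples}

The following fact is well known, see \cite[Section 6.1]{Nek}. A proof is given in the Appendix.

\begin{prop}\label{P: dilation}
Let $\Gamma$ be a discrete subgroup of a connected Lie group $L$. Let $\delta$ be an automorphism of $L$ whose differential has all its eigenvalues of modulus greater than $1$, and suppose that $\delta(\Gamma)$ is a subgroup of finite index in $\Gamma$. Then $\Gamma$ is isomorphic to a contracting self-similar group, in such a way that the action on $\X^k$ is the action on $\Gamma/\delta^k(\Gamma)$.
\end{prop}

The proposition applies to $\Gamma=\UT_d(\Z)$, with the automorphism $\delta$ that multiplies the $(i,j)$ entry of a matrix by $2^{j-i}$. A second example appears in Section \ref{S: minimal}.

\section{Tapes and their subshifts}\label{S: construction}

In this section $G$ and $S$ are as in Lemma \ref{L: stages}. We shall introduce integers $m,E,K,Q,p,T$ that depend \emph{only on $|S|$}. The definitions also involve a parameter $n\geq1$ and the sets
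\[U=\X^n,\qquad B=U\sqcup\{0\}.\]
The value of $n$ is left free until $T$ has been defined.

\subsection{Tapes}

Let $J=S\sqcup\{\alpha,\beta\}$, and call its elements \emph{slots}. A \emph{cell} has $m=1+|S||J|$ \emph{registers}. One of them is the \emph{clock} and holds an element of $U$. The others are indexed by the pairs $(h,\kappa)\in S\times J$, and each holds an element of $B$. For a fixed $h\in S$, the registers $(h,\kappa)$ of all the cells form the \emph{sheet} $h$.

Put $E=3m+|S|$. Every cell also carries a \emph{program}, which consists of
\[\text{an \emph{operation} }\psi:B\times B\to B\quad\text{and a \emph{selector} }\chi:S\times U\times(S\times J)\to\{0,\ldots,E\}.\]
Let $\A$ be the finite set of all possible states of a cell, program included.

Given a sequence in $\A^\Z$, we attach to its cell $i$ a list of \emph{candidates} $c_0,\ldots,c_E\in B$, as follows.
\begin{itemize}
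\item The candidate $c_0$ is $0$.
\item The next $3m$ candidates are the contents of the registers of the cells $i-1$, $i$, $i+1$, in a fixed order.
\item The last $|S|$ candidates are obtained by applying the operation of the cell $i$ to the contents of its registers $(h,\alpha)$ and $(h,\beta)$, for $h\in S$.
\end{itemize}
For $s\in S$ we define $F_s:\A^\Z\to\A^\Z$ cell by cell. In a cell with clock $u$ and selector $\chi$, the map $F_s$ keeps the program, changes the clock to $s(u)$, and writes $c_{\chi(s,u,r)}$ in every other register $r$. Thus $F_s$ is given by a local rule of radius $1$. It need not be invertible on $\A^\Z$.

\begin{defin}
A \emph{tape} is a map $f:\Omega\to\A^\Z$ such that
\begin{enumerate}
\item the programs in $f(\omega)$ do not depend on $\omega$;
\item every clock in $f(\omega)$ shows the first $n$ letters of $\omega$;
\item $f(s\omega)=F_s(f(\omega))$ for all $s\in S$ and $\omega\in\Omega$.
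\end{enumerate}
We write $\T$ for the set of tapes. For $f\in\T$, let $\Sigma_f\subset\A^\Z$ be the subshift of all sequences each of whose finite subwords occurs in $f(\omega)$ for some $\omega\in\Omega$.
\end{defin}

The set $\T$ is closed in $\A^{\Omega\times\Z}$, hence compact. It is not empty: take all selectors equal to $0$, and fill all registers other than the clocks with $0$.

\begin{lemma}\label{L: action}
For every tape $f$, the assignment $s\mapsto F_s$ extends to a homomorphism $G\to\Aut(\Sigma_f)$. If $f$ is injective, then so is this homomorphism.
\end{lemma}

\begin{proof}
Let $x\in\Sigma_f$. A subword of $F_s(x)$ is computed from a subword of $x$. The latter occurs in some $f(\omega)$, so the former occurs in $f(s\omega)$. Hence $F_s(\Sigma_f)\subset\Sigma_f$. If $s_1\cdots s_k=1$ in $G$, then $F_{s_1}\cdots F_{s_k}$ fixes every $f(\omega)$. Being a local map, it fixes every point of $\Sigma_f$. This gives the homomorphism. An element $g$ sends $f(\omega)\in\Sigma_f$ to $f(g\omega)$, and $G$ acts faithfully on $\Omega$, which gives the last statement.
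\end{proof}

\subsection{Simulating a tape}

Fix a tape $f$. We shall build a new tape $\Theta f$ that uses many cells for each cell of $f$.

\paragraph{The circuit.} The contents of the cell $j$ of $f(s\xi)$, for all $s\in S$, can be computed from the $3m$ registers of the cells $j-1,j,j+1$ of $f(\xi)$ by a circuit whose \emph{gates} are maps $B\times B\to B$. Write $(\psi,\chi)$ for the program of the cell $j$ and $u$ for its clock. We use the following gates.
\begin{itemize}
\item There are $|S|$ gates equal to $\psi$, which compute the last $|S|$ candidates.
\item For each $s\in S$, one gate computes $s(u)$. Both of its arguments are $u$.
\item For each $s\in S$, $r\in S\times J$ and $1\leq\nu\leq E$, one gate has arguments $u$ and $c_\nu$. It returns $c_\nu$ if $\chi(s,u,r)=\nu$, and $0$ otherwise.
\item For each $s$ and $r$, at most one of the preceding $E$ values is non-zero. Another $E-1$ gates combine them into $c_{\chi(s,u,r)}$. Each of these gates returns its first argument if that is non-zero, and its second argument otherwise.
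\end{itemize}
A gate that expects a clock is defined to return $0$ when it receives $0$ instead. Let $K$ be the number of gates. Both $K$ and the wiring of the circuit depend only on $|S|$. The maps carried by the gates depend on the program of the cell $j$, but not on $\xi$.

\paragraph{Colonies.} Put
\[Q=m+K+7,\qquad p=3|S|+1.\]
For $j\in\Z$, the interval $[jQ,(j+1)Q)$ is the \emph{colony} $j$. We divide every colony in the same way into $m$ \emph{register cells}, one for each register, $K$ \emph{gate cells}, one for each gate, and $7$ consecutive \emph{idle cells}. If $i$ is a gate cell of the colony $j$, let $\hat\psi_i$ be the corresponding gate of the circuit for the cell $j$ of $f$. For all other $i$, let $\hat\psi_i=0$.

A \emph{picture} is a map $\Z\times J\to B$; we speak of its \emph{entry} in a given cell and slot. For $\xi\in\Omega$, the \emph{full picture} $P(\xi)$ has the following entries in the colony $j$, and all its other entries are $0$.
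\begin{itemize}
\item In the register cell that corresponds to $r$, the slot $h\in S$ holds the content of the register $r$ in the cell $j$ of $f(h\xi)$. The entries of this kind with $h=1$ are called \emph{inputs}.
\item In a gate cell, the slot $1$ holds the value of that gate when the circuit for the cell $j$ is run on $f(\xi)$.
\end{itemize}
The entries in this list that are not inputs are called \emph{computed entries}. Each of them has two \emph{arguments}. For a gate these are its arguments in the circuit. For an entry in a register cell, both are taken to be the gate that outputs its value. Order the computed entries of a colony, in the same way for all colonies, so that every argument of a computed entry of the colony $j$ is either an earlier computed entry of the colony $j$, or an input of one of the colonies $j-1,j,j+1$.

\paragraph{The schedule.} We now pass from the zero picture to $P(\xi)$ through a sequence of pictures $P_0(\xi),\ldots,P_T(\xi)$. Let $P_0(\xi)=0$, and let $P_1(\xi)$ contain the inputs and nothing else. Then, for $b=0,\ldots,p-1$ in turn, and for each computed entry $v$ in turn, carry out the following steps simultaneously in all colonies $j\equiv b \pmod p$.
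\begin{enumerate}
\item Copy the first argument of $v$ into the slot $\alpha$ of its own cell. Then copy it from each cell to the slot $\alpha$ of the next one, until the cell $i$ of $v$ is reached. Do the same with the second argument and the slot $\beta$.
\item Write $v$. If $i$ is a gate cell, this is done by applying $\hat\psi_i$ to the entries in the slots $\alpha$ and $\beta$ of the cell $i$. If $i$ is a register cell, it is done by copying the entry in the slot $\alpha$.
\item Reset to $0$ the entries written in Step 1, one at a time and in reverse order.
\end{enumerate}
Each single writing or resetting, performed in all these colonies at once, produces the next picture. The work for the colony $j$ takes place in the colonies $j-1,j,j+1$, so there are no collisions. The last picture is $P_T(\xi)=P(\xi)$, and this defines $T$. It depends only on $|S|$.

\begin{lemma}\label{L: pictures}
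The pictures have the following properties.
\begin{itemize}
\item[(i)] Let $1\leq t,t'\leq T$ and $|t-t'|\leq1$. Each entry of $P_{t'}(\xi)$ in the cell $i$ is either $0$, or an entry of $P_t(\xi)$ in one of the cells $i-1,i,i+1$, or the value of $\hat\psi_i$ on the entries of $P_t(\xi)$ in the slots $\alpha,\beta$ of the cell $i$.
\item[(ii)] Let $h\in S$. Each entry of $P_1(h\xi)$ is either $0$, or the entry of $P_T(\xi)$ in the slot $h$ of the same cell.
\item[(iii)] Let $j=\lfloor i/Q\rfloor$. The map $\hat\psi_i$ and the entries of $P_t(\xi)$ in the cell $i$ are determined by $t$, by $i \bmod pQ$, and by the cells $j-1,j,j+1$ of $f(\xi)$.
\item[(iv)] For each $t$ there is a set of at most three residues modulo $p$, independent of $f$ and $\xi$, such that $P_t(\xi)$ vanishes on the idle cells of every colony whose residue is not in this set.
\end{itemize}
In (i) and (ii), the alternative that applies, including the position of the entry to be copied, can be chosen to depend only on the slot, on $i\bmod pQ$, and on $(t,t')$ or $h$ respectively.
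\end{lemma}

\begin{proof}
(i). An entry that is not changed between the two pictures is a copy of itself. An entry that is being written is obtained in one of the stated ways, by construction. Performing a reset, or undoing a writing, produces $0$. It remains to undo a reset. The entry to be restored was copied in Step 1 from an entry in the same or an adjacent cell. That entry is still present, because Step 3 proceeds in reverse order and the arguments themselves are never reset.

(ii). The inputs of $P_1(h\xi)$ are the registers of $f(h\xi)$, and $P(\xi)$ holds these in the slot $h$ of the same cells.

(iii). The inputs and computed entries of the colony $j$, and the maps carried by its gates, are determined by the cells $j-1,j,j+1$ of $f(\xi)$. A value passing through the slot $\alpha$ or $\beta$ of a cell of this colony is either one of these entries, or an input of the colony $j-1$ or $j+1$.

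(iv). Idle cells are used only in Step 1. At any moment, the entries written in Step 1 and not yet reset lie in colonies congruent to $b-1$, $b$ or $b+1$.

The final assertion holds because the layout and the schedule have period $pQ$ and depend on neither $f$ nor $\xi$.
\end{proof}

\paragraph{The new tape.} We now fix $n$ and the function $t$ given by Lemma \ref{L: stages} for the above value of $T$. Every point of $\Omega$ can be written uniquely as $u\xi$ with $u\in U$ and $\xi\in\Omega$. We define $\Theta f(u\xi)$ by requiring that
\begin{itemize}
\item every clock shows $u$;
\item for each $h\in S$, the sheet $h$ holds the picture $P_{t(u,h)}(h\xi)$;
\item the cell $i$ has the operation $\hat\psi_i$, and the selector $\hat\chi_i$ provided by the next proposition.
\end{itemize}

\begin{prop}\label{P: simulation}
There are selectors $\hat\chi_i$, depending only on $i\bmod pQ$, such that $\Theta f$ is a tape for every tape $f$.
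\end{prop}

\begin{proof}
Only the third condition in the definition of a tape needs to be checked. Let $s\in S$, so that $s(u\xi)=s(u)\,s|_u(\xi)$. The clocks are updated correctly. Let $h'\in S$, and put
\[h=h'\,s|_u,\qquad t'=t(s(u),h'),\qquad t=t(u,h).\]
The sheet $h'$ of $\Theta f(s(u\xi))$ holds $P_{t'}(h\xi)$. We must find each entry of this picture among the candidates of the same cell in $\Theta f(u\xi)$. There are three cases.

If $t'=0$, then all the entries are $0$.

If $t'>0$ and $t>0$, then $h\in S$ and $|t-t'|\leq1$ by Lemma \ref{L: stages}. The sheet $h$ of $\Theta f(u\xi)$ holds $P_t(h\xi)$, and Lemma \ref{L: pictures}(i), at the point $h\xi$, applies.

If $t'>0$ and $t=0$, then $h\in S$ and $t'=1$ by Lemma \ref{L: stages}. Since $t(u,1)=T$, the sheet $1$ of $\Theta f(u\xi)$ holds $P_T(\xi)$, and Lemma \ref{L: pictures}(ii) applies.

The element $h$ and the numbers $t,t'$ are functions of $s,u,h'$. Hence, in each case, the index of the required candidate depends only on $s$, on $u$, on the register to be filled, and on $i\bmod pQ$. This defines $\hat\chi_i$.
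\end{proof}

The next lemma is the recursion on which the rest of the paper rests. Put $\ell_k=Q^k+6$.

\begin{lemma}\label{L: recursion}
Let $k\geq1$, $i\in\Z$ and $i'=\lfloor i/Q\rfloor-2$. The subword of $\Theta f(u\xi)$ on $[i,i+\ell_k)$ is a function of $u$, of $i\bmod pQ$, and of the subword of $f(\xi)$ on $[i',i'+\ell_{k-1})$. This function does not depend on $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{L: pictures}(iii), a cell of the colony $j$ in $\Theta f(u\xi)$ is determined by $u$, by its position modulo $pQ$, and by the cells $j-1,j,j+1$ of the sequences $f(h\xi)=F_h(f(\xi))$ for $h\in S$. These are in turn determined by the cells $j-2,\ldots,j+2$ of $f(\xi)$. Since $Q\geq7$, the interval $[i,i+\ell_k)$ meets at most $Q^{k-1}+2$ colonies, the first of which is $\lfloor i/Q\rfloor$.
\end{proof}

\subsection{Proof of Theorem \ref{T: main}}

By Lemma \ref{L: recursion} the map $\Theta:\T\to\T$ is continuous. The sets $\Theta^k(\T)$ therefore form a decreasing sequence of non-empty compact sets, and their intersection $\T_\infty$ is not empty.

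\begin{lemma}\label{L: separation}
Let $k\geq1$ and $f\in\Theta^k(\T)$. If $\omega,\omega'\in\Omega$ differ within their first $kn$ letters, then every interval $[jQ^{k-1},(j+1)Q^{k-1})$ contains a cell in which some register of $f(\omega)$ differs from the same register of $f(\omega')$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. If the first $n$ letters differ, then the clocks differ in every cell. Otherwise $k\geq2$, and we can write $\omega=u\xi$, $\omega'=u\xi'$ and $f=\Theta f'$ with $f'\in\Theta^{k-1}(\T)$. By induction, $f'(\xi)$ and $f'(\xi')$ differ in a register of some cell $j'\in[jQ^{k-2},(j+1)Q^{k-2})$. The sheet $1$ holds the full picture, so it displays this register as an input in the colony $j'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Let $f\in\T_\infty$. It is injective by Lemma \ref{L: separation}, so $G$ embeds in $\Aut(\Sigma_f)$ by Lemma \ref{L: action}. For each $k$, write $f=\Theta^kf'$ and apply Lemma \ref{L: recursion} $k$ times. We find that a subword of length $\ell_k$ of any $f(\omega)$ is determined by $k$ elements of $U$, by $k$ residues modulo $pQ$, and by a word of length $\ell_0=7$. Therefore
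\[\rho_{\Sigma_f}(Q^k)\leq|\A|^7\,(pQ|U|)^k.\]
Since $\rho_{\Sigma_f}$ is non-decreasing, it is bounded by a polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: nilpotent}]
A finitely generated virtually nilpotent group $G$ has a torsion-free nilpotent subgroup of finite index, say of index $k$. This subgroup embeds in $\UT_d(\Z)$ for some $d\geq2$, see \cite[Chapters 1 and 5]{Segal}. The action of $G$ on its cosets then gives an embedding of $G$ in $\UT_d(\Z)^k\rtimes\operatorname{Sym}(k)$. By Proposition \ref{P: dilation} and Theorem \ref{T: main}, the group $\UT_d(\Z)$ embeds in $\Aut(\Sigma)$ for some $\Sigma$ of polynomial complexity. The semidirect product acts faithfully by automorphisms on the product subshift $\Sigma^k$, whose complexity is $\rho_\Sigma^k$.
\end{proof}

\begin{remark}
The subshift in Theorem \ref{T: main} cannot always be chosen minimal. The Basilica group is contracting \cite{Nek}, and it is torsion-free and of exponential growth \cite{GZ}, so the theorem of Cyr and Kra excludes it.
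\end{remark}

\section{Embedding $H$ in the automorphism group of a minimal subshift}\label{S: minimal}

The subshift $\Sigma_f$ is not minimal, because all the clocks in one of its points show the same word. We remedy this by letting the point of $\Omega$ drift along the tape. The drift must commute with the group that we want to embed, which leads to the following statement.

\begin{prop}\label{P: shear}
Let $\Gamma$ be a finitely generated contracting self-similar group. Let $G$ and $D$ be finitely generated subgroups of $\Gamma$ that commute with each other elementwise, and suppose that $D$ is transitive on every level of the tree. Then $G$ embeds in the automorphism group of a minimal subshift of polynomial complexity.
\end{prop}

We first show that this applies to the Heisenberg group.

\begin{proof}[Proof of Theorem \ref{T: minimal}]
Write $\ii=\sqrt{-1}$, and for $v,w\in\mathbb C^2$ put $\langle v,w\rangle=\operatorname{Im}(v_1\bar w_1+v_2\bar w_2)$. Let $L=\mathbb C^2\times\mathbb R$, with the product
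\[(v,c)(w,c')=(v+w,\;c+c'+\langle v,w\rangle).\]
The commutator of $(v,c)$ and $(w,c')$ is $(0,2\langle v,w\rangle)$. Let $\Gamma=\Z[\ii]^2\times\Z$, and let
\[\delta(v,c)=((2+\ii)v,\;5c).\]
This is an automorphism of $L$, since $|2+\ii|^2=5$, and $\delta(\Gamma)$ has index $125$ in $\Gamma$. By Proposition \ref{P: dilation}, the finitely generated group $\Gamma$ is contracting, and the levels of its tree are the sets $\Gamma/\delta^k(\Gamma)$.

Consider the vectors
\[v=(0,1),\quad v'=(1,\ii),\qquad w=(1,0),\quad w'=(\ii,1).\]
We have $\langle v,v'\rangle=-1$ and $\langle v,w\rangle=\langle v,w'\rangle=\langle v',w\rangle=\langle v',w'\rangle=0$. Let $G$ be generated by $(v,0)$ and $(v',0)$. These two elements have linearly independent first coordinates, and their commutator is central and of infinite order, so $G\cong H$. Let $D$ be generated by $(w,0)$, $(w',0)$ and the central subgroup $\{0\}\times\Z$. Then $D$ commutes with $G$.

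It remains to check that $D\,\delta^k(\Gamma)=\Gamma$. The ring $\Z[\ii]/(2+\ii)^k$ has $5^k$ elements. An integer divisible by $(2+\ii)^k$ is also divisible by the coprime element $(2-\ii)^k$, hence by $5^k$. So $\Z$ maps onto this ring. As $w,w'$ is a basis of $\Z[\ii]^2$ over $\Z[\ii]$, the group $\Z w+\Z w'$ maps onto $\Z[\ii]^2/(2+\ii)^k\Z[\ii]^2$. Thus, for every $\gamma\in\Gamma$, there is $d\in D$ such that the first coordinate of $d^{-1}\gamma$ is divisible by $(2+\ii)^k$. Multiplying $d$ by a central element, we can also make the second coordinate zero, and then $d^{-1}\gamma\in\delta^k(\Gamma)$. Proposition \ref{P: shear} now applies.
\end{proof}

For the proof of Proposition \ref{P: shear}, we apply Section \ref{S: construction} to $\Gamma$. We choose $S$ large enough that $S\cap G$ generates $G$ and that $S$ contains generators $d_0,\ldots,d_q$ of $D$, where $d_0=1$ and $q\geq1$. Fix $f\in\T_\infty$. The idle cells now come into play: they force long words to recur periodically.

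\begin{lemma}\label{L: periodic}
For every $k\geq0$ there exist a word $w\in\X^{(k+1)n}$ and an integer $i_0$ such that the subword of $f(\omega)$ on $[i,i+\ell_k)$ is the same for all $\omega\in w\Omega$ and all $i\equiv i_0\pmod{pQ^{k+1}}$.
\end{lemma}

\begin{proof}
Write $f=\Theta^{k+1}f'$, and take any $w=u_0\cdots u_k$ with $u_j\in U$. Let $i^{(j)}$ be the image of $i$ under the $j$-th iterate of the map $i\mapsto\lfloor i/Q\rfloor-2$. This map is surjective on $\Z$, and $i^{(j)}\bmod pQ$ is determined by $i\bmod pQ^{j+1}$. By Lemma \ref{L: recursion}, the subword of $f(w\xi)$ on $[i,i+\ell_k)$ is determined by $w$, by $i\bmod pQ^{k}$, and by the subword of $\Theta f'(u_k\xi)$ on $[i^{(k)},i^{(k)}+7)$.

There are $|S|$ sheets, and $p>3|S|$. By Lemma \ref{L: pictures}(iv), there is a residue modulo $p$, independent of $\xi$, such that all the sheets of $\Theta f'(u_k\xi)$ vanish on the idle cells of the colonies with that residue. These cells have the clock $u_k$, the zero operation, and selectors that depend only on their position modulo $pQ$. It suffices to choose $i_0$ so that $i_0^{(k)}$ is the first idle cell of such a colony.
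\end{proof}

The drift will be directed by the sequence in the next lemma. It is proved in the Appendix, and it is close to known results on return words \cite{BDD}.

\begin{lemma}\label{L: driver}
There is a sequence $y\in\{0,\ldots,q\}^\Z$ that has $O(\ell)$ subwords of length $\ell$ and the following property. Let $\Phi$ be a finite group generated by $\gamma_0,\ldots,\gamma_q$, and define $\pi_i\in\Phi$ for $i\in\Z$ by $\pi_0=1$ and $\pi_{i+1}=\pi_i\gamma_{y_i}$. Then for every $\ell$ there exist a word $v$ of length $\ell$ and an integer $N$ such that, for every $\gamma\in\Phi$, every interval of $N$ integers contains an index $i$ with $\pi_i=\gamma$ and $y_{[i,i+\ell)}=v$.
\end{lemma}

Define $\theta_i\in D$ for $i\in\Z$ by $\theta_0=1$ and $\theta_{i+1}=d_{y_i}^{-1}\theta_i$. For $\omega\in\Omega$, the \emph{sheared tape} is the sequence $z(\omega)$ with letters
\[z(\omega)_i=\big(y_i,\ f(\theta_i\omega)_{2i-1},\ f(\theta_i\omega)_{2i},\ f(\theta_i\omega)_{2i+1}\big).\]
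In the next lemma, ``determines'' refers to a function that depends on neither $i$ nor $\omega$.

\begin{lemma}\label{L: shear}
\begin{itemize}
\item[(i)] The word $z(\omega)_{[i-\ell,i+\ell]}$ determines $f(\theta_i\omega)$ on $[2i-\ell-1,\,2i+\ell+1]$.
\item[(ii)] The word $y_{[i,i+\ell)}$, together with the subword of $f(\theta_i\omega)$ on $[2i-1,\,2i-1+3\ell)$, determines $z(\omega)_{[i,i+\ell)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequences $f(\theta_i\omega)$ and $f(\theta_{i+1}\omega)$ are obtained from each other by maps $F_s$ of radius $1$, and the generators $s$ in question are specified by $y_i$.

(i). The case $\ell=0$ is clear. Assume the statement for $\ell$, and suppose that $z(\omega)$ is known on $[i-\ell-1,i+\ell+1]$. Then $f(\theta_{i\pm1}\omega)$ is known within distance $\ell+1$ of $2i\pm2$. Hence $f(\theta_i\omega)$ is known within distance $\ell$ of $2i\pm2$, and in particular at the two new cells $2i\pm(\ell+2)$.

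(ii). For $0\leq j<\ell$, the sequence $f(\theta_{i+j}\omega)$ on $[2i+2j-1,2i+2j+1]$ is computed from $f(\theta_i\omega)$ on $[2i+j-1,2i+3j+1]$. The latter interval lies in the given one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: shear}]
Let $Z$ be the subshift of all sequences each of whose finite subwords occurs in some $z(\omega)$. By Lemma \ref{L: shear}(ii), we have $\rho_Z(\ell)=O(\ell\,\rho_{\Sigma_f}(3\ell))$, so $Z$ has polynomial complexity.

\emph{The group $G$ acts on $Z$ by automorphisms.} Let $s\in S\cap G$. Since $s$ commutes with $D$,
\[f(\theta_is\omega)=f(s\theta_i\omega)=F_s(f(\theta_i\omega)).\]
By Lemma \ref{L: shear}(i) with $\ell=1$, it follows that $z(s\omega)$ is obtained from $z(\omega)$ by a local rule of radius $1$. As in the proof of Lemma \ref{L: action}, these rules define a homomorphism $G\to\Aut(Z)$, under which $g$ sends $z(\omega)$ to $z(g\omega)$.

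\emph{This action is free.} Let $g\in G$ be non-trivial. It moves a vertex of the level $kn$ for some $k\geq1$. It commutes with $D$, which is transitive on that level, so it moves every vertex of that level. By Lemma \ref{L: separation}, for all $i$ and $\omega$, the sequences $f(\theta_i\omega)$ and $f(\theta_ig\omega)=f(g\theta_i\omega)$ differ in every interval of length $2Q^{k-1}$. By Lemma \ref{L: shear}(i), the sequences $z(\omega)$ and $z(g\omega)$ therefore differ in every interval of length $2Q^{k-1}+1$. As $g$ acts by a local rule, the same is true of $x$ and $gx$ for every $x\in Z$.

\emph{The subshift $Z$ contains exactly one minimal subshift.} Fix $\ell$, and choose $k$ with $\ell_k\geq3\ell+1$. Let $w$ and $i_0$ be given by Lemma \ref{L: periodic}, put $M=pQ^{k+1}$, and choose an integer $i_1$ with $2i_1-1\in\{i_0,i_0+1\}$. Denote by $\bar d$ the permutation of the level $(k+1)n$ induced by $d\in D$, and by $\bar D$ the group of these permutations. Since $d_0=1$, the elements $\gamma_a=(\bar d_a,1)$ generate $\Phi=\bar D\times\Z/M\Z$. In the notation of Lemma \ref{L: driver}, we have $\pi_i=(\bar\theta_i^{-1},i)$. Let $v$ and $N$ be given by that lemma.

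For each $\omega\in\Omega$ there is $d\in D$ with $d\omega\in w\Omega$. Taking $\gamma=(\bar d^{-1},i_1)$, we see that every interval of length $N$ contains an index $i$ such that
\[y_{[i,i+\ell)}=v,\qquad \theta_i\omega\in w\Omega,\qquad i\equiv i_1\pmod M.\]
By Lemmas \ref{L: periodic} and \ref{L: shear}(ii), the word $z(\omega)_{[i,i+\ell)}$ is the same for all such $i$ and $\omega$. This word occurs in every subword of length $N+\ell$ of every $z(\omega)$, hence in every point of $Z$. It follows that any two minimal subshifts of $Z$ have arbitrarily long words in common. By compactness they intersect, and so they are equal.

Automorphisms of $Z$ permute its minimal subshifts, so $G$ preserves the unique minimal subshift $Z_0\subset Z$. The action of $G$ on $Z_0$ is free, hence faithful, and $\rho_{Z_0}\leq\rho_Z$.
\end{proof}

\section*{Appendix: Dilations and a substitution}

We prove Proposition \ref{P: dilation} and Lemma \ref{L: driver}.

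\begin{proof}[Proof of Proposition \ref{P: dilation}]
Let $\X\subset\Gamma$ be a set of representatives of the cosets in $\Gamma/\delta(\Gamma)$. Identify the word $x_1\cdots x_k$ with the coset
\[x_1\,\delta(x_2)\cdots\delta^{k-1}(x_k)\,\delta^k(\Gamma).\]
This is a bijection from $\X^k$ to $\Gamma/\delta^k(\Gamma)$. Left multiplication defines a self-similar action of $\Gamma$ on $\X^*$, in which $g(x)$ and $g|_x$ are determined by the equation $gx=g(x)\,\delta(g|_x)$ in $\Gamma$.

Choose a Euclidean norm on the Lie algebra for which the differential of $\delta^{-1}$ has operator norm $\lambda<1$. Let $\|g\|$ be the distance from $1$ to $g$ in the associated left-invariant Riemannian metric. Then
\[\|gh\|\leq\|g\|+\|h\|,\qquad\|g^{-1}\|=\|g\|,\qquad\|\delta^{-1}(g)\|\leq\lambda\|g\|,\]
and every ball contains only finitely many elements of $\Gamma$. In particular $\bigcap_k\delta^k(\Gamma)=\{1\}$, so the action is faithful. With $\Delta=\max_{x\in\X}\|x\|$, we have $\|g|_x\|\leq\lambda(\|g\|+2\Delta)$. Hence, for all sufficiently long $u$, the section $g|_u$ belongs to the finite set of elements of $\Gamma$ of norm at most $1+2\lambda\Delta/(1-\lambda)$.
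\end{proof}

\begin{proof}[Proof of Lemma \ref{L: driver}]
Consider the substitution $\zeta$ on the letters $0,\ldots,q$ that sends $a<q$ to the two-letter word $0\,(a+1)$, and sends $q$ to $0$. It is primitive. Let $y^*=y^*_0y^*_1\cdots$ be its one-sided fixed point, and let $y$ be any point of the associated two-sided subshift. By primitivity, $y$ has $O(\ell)$ subwords of length $\ell$, and every prefix of $y^*$ occurs in $y$ with bounded gaps \cite[Chapter 5]{Queffelec}.

The substitution $\zeta$ defines an automorphism of the free group $F$ on the letters. Precomposition with $\zeta$ therefore permutes the finite set of homomorphisms from $F$ to $\Phi$. So the homomorphism $\varphi:a\mapsto\gamma_a$ satisfies $\varphi\circ\zeta^k=\varphi$ for arbitrarily large $k$. Put $\pi_i^*=\varphi(y^*_{[0,i)})$. We claim that
\begin{equation}\label{E: return}
\text{for all $i,\ell\geq0$ there exists $i'\geq0$ with $\pi^*_{i'}=\pi^*_i$ and $y^*_{[i',i'+\ell)}=y^*_{[0,\ell)}$.}\tag{$*$}
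\end{equation}
Indeed, every word $\zeta^k(a)$ begins with $\zeta^{k-1}(0)$, which is a prefix of $y^*$. Choose $k$ such that this prefix has length at least $\ell$ and $\varphi\circ\zeta^k=\varphi$. Then we may take for $i'$ the length of $\zeta^k(y^*_{[0,i)})$.

In \eqref{E: return} we have $\pi^*_i\pi^*_\ell=\pi^*_{i'+\ell}$. So the set $\{\pi_i^*:i\geq0\}$ is closed under multiplication, and it is a subgroup of the finite group $\Phi$. It contains $(\pi_i^*)^{-1}\pi^*_{i+1}=\gamma_{y_i^*}$ for every $i$, hence it is all of $\Phi$.

Now fix $\ell$ and let $v=y^*_{[0,\ell)}$. By \eqref{E: return}, some prefix $v^*$ of $y^*$ contains occurrences of $v$ at positions $i'$ for which $\pi^*_{i'}$ takes every value in $\Phi$. If $v^*$ occurs in $y$ at the position $i$, then $v$ occurs at the positions $i+i'$, and $\pi_{i+i'}=\pi_i\pi^*_{i'}$ again takes every value in $\Phi$. Since $v^*$ occurs in $y$ with bounded gaps, the lemma follows.
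\end{proof}

\end{document}
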